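\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Easy-plane Skyrmions of every degree]{Planar Skyrmions of every degree\\ with an easy-plane potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\alpha\le5/6$, we prove that the easy-plane Skyrme energy
$$\int_{\R^2}|\nabla u|^2+\alpha\big(|\partial_1u\times\partial_2u|^2+u_3^2\big)\,dx,\qquad u:\R^2\to\Sp,$$
has a minimizer in every topological degree. The same holds for any nondegenerate easy-plane potential, below a coupling threshold that does not depend on the degree. The model has a massless mode, and the multipole interaction of two solitons can be too weak to bind them. We show that they are bound by the polarization that each induces in the other. For larger couplings we obtain infinitely many degrees, but not all of them.
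\end{abstract}

\maketitle

\section{Introduction}
\subsection{The variational problem and the main results}
This paper concerns the existence of multi-solitons in the two-dimensional (or ``baby'') Skyrme model when the vacuum is a circle. A minimizing sequence may break into solitons of other degrees that drift apart, so one has to show that any two solitons attract. The difficulty is that their tails decay like powers of the distance, with exponents that are unknown and may differ from one soliton to another.

Let $V\in C^\infty([-1,1])$ be an \emph{easy-plane potential}, that is,
$$V(0)=0,\qquad V''(0)>0,\qquad V(z)>0\ \text{ for }z\ne0.$$
The basic example is $V(z)=z^2$. For $u=(u_1,u_2,u_3):\R^2\to\Sp$ we write $z:=u_3$ and $J=J_u:=u\cdot(\partial_1u\times\partial_2u)$. Given $\alpha>0$, we set
$$E(u):=\int_{\R^2}|\nabla u|^2+\alpha\big(J^2+V(z)\big)\,dx.$$
Arbitrary positive coefficients in front of the three terms can be brought to this form by a dilation and a change of the unit of energy.

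Let $X$ be the set of maps in $H^1_{\rm loc}(\R^2,\Sp)$ with finite energy. Every $u\in X$ has a degree $\deg u\in\Z$, and
\begin{equation}\label{deg}
\int_{\R^2}h(z)\,J\,dx=2\pi\deg u\int_{-1}^1h(t)\,dt\qquad\text{for all }h\in C([-1,1]).
\end{equation}
This follows by stereographic projection from the density of smooth maps in $H^1(\Sp,\Sp)$, see \cite{SU}. We study
\begin{equation}\label{ed}
e_d:=\inf\{E(u):\ u\in X,\ \deg u=d\}.
\end{equation}
By a \emph{minimizer} we mean a map $u\in X$ of degree $d\ne0$ with $E(u)=e_d$.

\begin{theorem}\label{main}
For every easy-plane potential $V$ there exists $\alpha_0>0$ such that, if $0<\alpha\le\alpha_0$, the infimum in \eqref{ed} is attained for every $d\in\Z$, and
$$e_{d+d'}<e_d+e_{d'}\qquad\text{for all }d,d'\ne0.$$
For $V(z)=z^2$ one can take $\alpha_0=5/6$.
\end{theorem}

Without a restriction on the coupling we prove less.

\begin{theorem}\label{allalpha}
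For every easy-plane potential and every $\alpha>0$, the infimum in \eqref{ed} is attained for infinitely many $d$. If $V(z)=z^2$, these include $d=\pm1$ and $d=\pm2$.
\end{theorem}

Both theorems rest on a strict binding inequality. To state it, we define the \emph{polarizability}
\begin{equation}\label{pol}
P(u):=\int_{\R^2}2z^2-\alpha|\nabla z|^2\,dx.
\end{equation}
Suppose that $u(x)$ is rotated about the vertical axis by the angle $\xi\cdot x$. On average over the direction of $\xi$, this costs $\frac12P(u)|\xi|^2$ less than the same twist costs in the vacuum.

\begin{theorem}\label{bind}
Let $\alpha>0$, and let $u$ and $v$ be minimizers, of degrees $d$ and $d'$. Assume either that $P(u)>0$ and $P(v)>0$, or that $u=v$. Then $e_{d+d'}<e_d+e_{d'}$.
\end{theorem}

The concentration-compactness approach to Skyrme's problem goes back to Esteban \cite{Es}. In the plane, Lin and Yang \cite{LY} and Li and Zhu \cite{LZ} obtained minimizers of degree $\pm1$ for potentials with a single vacuum, under restrictions on the coupling. For related magnetic models, see \cite{DMSS,Li} on degree $\pm1$, and \cite{MuSS} on higher degrees in bounded domains. Planar multi-solitons were computed numerically in \cite{PSZ} and, for the easy-plane potential, in \cite{JS,KN}. To our knowledge, the existence of an easy-plane minimizer had not been proved in any degree with $|d|\ge2$.

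The work closest to Theorem \ref{bind} is that of Manton, Schroers and Singer \cite{MSS} on the three-dimensional Skyrme model. They showed that two distant solitons can be oriented so as to attract, provided that the orders of their leading multipoles are close enough. The same obstacle appears here. If the orders are $\ell\ge m$ and the distance is $R$, the multipole interaction has size $R^{-\ell-m}$, whereas carrying the longer tail through the core of the other soliton changes the energy by an amount of size $R^{-2m-2}$. When $\ell\ge m+2$, the second effect cannot be neglected.

We avoid comparing $\ell$ with $m$. We average the multipole interaction to zero over the orientations, as Lieb and Thirring did for van der Waals forces \cite{LT}, and we prove that the remaining term is negative. Its sign is opposite to that of $P$, which we estimate by variational identities, uniformly in the degree. We also have to know that each minimizer has a nontrivial tail. We prove this without using smoothness in the core, by a unique continuation argument for equations with merely integrable coefficients.

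\subsection{Questions left open}
We do not know whether all degrees are attained for $V(z)=z^2$ and $\alpha>5/6$, in particular for $\alpha=1$. The number $5/6$ comes from the estimate in Section \ref{S2}, which is the only place where $\alpha$ is restricted. For large $\alpha$, one would presumably have to let the core deform in response to the twist.

The corresponding question for the massless Skyrme model in $\R^3$ is not settled here either. In that model, scaling forces the quartic term to carry half of the energy, so there is no regime in which it is small.

\subsection{Plan of the paper}
Section \ref{S2} contains the bound on the polarizability, and Section \ref{S3} describes minimizers at infinity. Theorems \ref{bind}, \ref{main} and \ref{allalpha} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively. The appendix contains the regularity and unique continuation lemmas.

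We identify $\R^2$ with $\mathbb C$, and write $\xi\wedge\xi':=\xi_1\xi_2'-\xi_2\xi_1'$ and $\xi^\perp:=(-\xi_2,\xi_1)$. The symbol $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

\section{A lower bound for the polarizability}\label{S2}

We first record two bounds on the energy. Since $|\nabla u|^2\ge2|J|$ and $J^2+V\ge2\sqrt V|J|$, formula \eqref{deg} gives
\begin{equation}\label{low}
e_d\ge2\pi|d|\left(4+2\alpha\int_{-1}^1\sqrt{V(t)}\,dt\right).
\end{equation}

\begin{lemma}\label{up}
We have $e_d\le C(1+\alpha)|d|$, with $C$ depending only on $V$. If $V(z)=z^2$, then
\begin{equation}\label{upper}
e_d\le2\pi|d|\left(\frac{\pi^2}3+2\log2+2\sqrt2\,\alpha\right).
\end{equation}
\end{lemma}

\begin{proof}
Since $V(z)\le Cz^2$, it suffices to prove \eqref{upper}. In polar coordinates $(r,\psi)$, let
$$u:=(\cos f,\ \sin f\cos\psi,\ \sin f\sin\psi),\qquad \cos f=1-2e^{-t},\qquad t:=\frac{r^2}{2\sqrt2},$$
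where $f$ decreases from $\pi$ to $0$. Then $|\deg u|=1$ and
\begin{align*}
\frac1{2\pi}\int|\nabla u|^2&=\int_0^\infty\left(\frac{2t}{e^t-1}+\frac{2(e^{-t}-e^{-2t})}t\right)dt=\frac{\pi^2}3+2\log2,\\
\frac1{2\pi}\int J^2&=\frac1{\sqrt2}\int_0^\infty4e^{-2t}\,dt=\sqrt2,\\
\frac1{2\pi}\int z^2&=\sqrt2\int_0^\infty2(e^{-t}-e^{-2t})\,dt=\sqrt2.
\end{align*}
Cutting off $f$ at a large radius changes the energy arbitrarily little. We then place $|d|$ copies, reflected if necessary, in disjoint discs.
\end{proof}

\begin{proposition}\label{Ppos}
There exists $\alpha_0>0$, depending only on $V$, such that every minimizer satisfies $P(u)>0$ when $0<\alpha\le\alpha_0$. For $V(z)=z^2$ one can take $\alpha_0=5/6$.
\end{proposition}

\begin{proof}
Let $d:=\deg u$. Comparison with the dilations of $u$ gives Derrick's identity
\begin{equation}\label{der}
\int J^2=\int V(z).
\end{equation}
Hence, by \eqref{deg},
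$$C\int z^2\ge\int V(z)=\frac12\int\big(J^2+V(z)\big)\ge\int\sqrt{V(z)}\,|J|\ge c|d|.$$
On the other hand, $\int|\nabla z|^2\le e_d\le C(1+\alpha)|d|$. This proves the first claim.

Let now $V(z)=z^2$ and $\alpha\le5/6$. We compose $u$ with the gradient flow on $\Sp$ of the function $p_3^2/2$. This function has Hessian $dp_3\otimes dp_3-p_3^2\,g_{\Sp}$ and Laplacian $1-3p_3^2$. The flow preserves the degree, and the energy is differentiable along it. Its derivative must vanish, so
\begin{equation}\label{vir}
\int|\nabla z|^2=\int z^2|\nabla u|^2-\alpha\int\big((1-3z^2)J^2+z^2-z^4\big).
\end{equation}
Put $\sigma:=1/\alpha$ and $\tau:=2\alpha/3$. In \eqref{pol}, we rewrite two thirds of $\int|\nabla z|^2$ by means of \eqref{vir}. We also add $(\sigma+\tau/2)\int(J^2-z^2)$, which vanishes by \eqref{der}. The result is
\begin{equation}\label{split}
\frac{P(u)}\alpha+\frac23E(u)=\int I_1+\int I_2,
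\end{equation}
where
\begin{align*}
I_1&:=\frac23(1-z^2)|\nabla u|^2-\frac13|\nabla z|^2,& I_2&:=(M+N)J^2+(M-N)z^2,\\
M&:=\sigma+2\tau(1-z^2),& N&:=\tau\left(\frac12-z^2\right).
\end{align*}

Where $|z|<1$, let $a$ and $b$ be the norms of the components of $\nabla u$ along the meridian and along the parallel. Then $|\nabla u|^2=a^2+b^2$, $|\nabla z|^2=(1-z^2)a^2$ and $|J|\le ab$. Thus
$$I_1=\frac{1-z^2}3\,(a^2+2b^2)\ge\frac{2\sqrt2}3(1-z^2)|J|.$$
Both sides vanish almost everywhere on $\{|z|=1\}$. Therefore, by \eqref{deg},
$$\int I_1\ge2\pi|d|\,\frac{8\sqrt2}9.$$
Since $M\ge\sigma>|N|$, we also have
$$I_2\ge2|z||J|\sqrt{M^2-N^2}\ge2|z||J|\left(M-\frac{N^2}\sigma\right).$$
We use \eqref{deg} again, and substitute $y=z^2$ in the integral over $[-1,1]$, to get
$$\int I_2\ge4\pi|d|\left(\sigma+\tau-\frac{\tau^2}{12\sigma}\right)=2\pi|d|\left(\frac2\alpha+\frac{4\alpha}3-\frac{2\alpha^3}{27}\right).$$
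Inserting these bounds and \eqref{upper} into \eqref{split} yields
\begin{align*}
\frac{P(u)}{2\pi\alpha|d|}&\ge\frac2\alpha-\left(\frac{2\pi^2}9+\frac{4\log2}3-\frac{8\sqrt2}9\right)-\frac{4(\sqrt2-1)}3\,\alpha-\frac{2\alpha^3}{27}\\
&\ge\frac2\alpha-1.861-0.553\,\alpha-0.075\,\alpha^3.
\end{align*}
The last expression decreases with $\alpha$, and at $\alpha=5/6$ it exceeds $2.4-1.861-0.461-0.044>0$.
\end{proof}

\section{Minimizers at infinity}\label{S3}

Wherever $|z|<1$ and a phase is defined, we write $u_1+iu_2=\sqrt{1-z^2}\,e^{i\varphi}$. Then $J=\nabla\varphi\wedge\nabla z$, and the energy density is
\begin{equation}\label{dens}
\frac{|\nabla z|^2}{1-z^2}+A\nabla\varphi\cdot\nabla\varphi+\alpha V(z),\qquad A:=(1-z^2)\,{\rm Id}+\alpha\,\nabla^\perp z\otimes\nabla^\perp z.
\end{equation}

\begin{proposition}\label{tail}
Let $\alpha>0$ and let $u$ be a minimizer. Outside a large disc, $u$ is smooth, $\varphi$ is single valued, and $z$ decays exponentially with all its derivatives. After a constant rotation of $u$ about the vertical axis, there is an asymptotic expansion
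\begin{equation}\label{exp}
\varphi(x)\sim\sum_{k\ge\ell}{\rm Re}\,(b_kx^{-k})\quad\text{as }|x|\to\infty,\qquad\text{with }\ell\ge1\text{ and }b_\ell\ne0,
\end{equation}
which can be differentiated term by term.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1. Decay of the vertical component.}
By Lemmas \ref{cont} and \ref{reg}, $u$ is continuous in $\R^2$ and smooth outside a disc, and $z$ and all the derivatives of $u$ tend to zero at infinity. The phase does not wind on large circles, since $\nabla\varphi$ is square integrable near infinity. By \eqref{dens}, for large $|x|$,
$${\rm div}\left(\frac{\nabla z}{1-z^2}+\alpha(\nabla^\perp\varphi\cdot\nabla z)\nabla^\perp\varphi\right)=\left(\frac{\alpha V'(z)}{2z}-|\nabla\varphi|^2+\frac{|\nabla z|^2}{(1-z^2)^2}\right)z.$$
We regard this as a linear equation for $z$. Its coefficients converge at infinity, with their derivatives, to those of $\Delta z=\mu^2z$, where $\mu:=\sqrt{\alpha V''(0)/2}$. The maximum principle, with the barrier $Ce^{-\mu|x|/2}$, and the Schauder estimates give the exponential decay.
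\medskip

\noindent{\bf Step 2. Expansion of the phase.}
For large $|x|$ we have ${\rm div}(A\nabla\varphi)=0$. Hence $\widetilde\varphi(x):=\varphi(1/x)$ has finite Dirichlet energy and solves ${\rm div}(\widetilde A\nabla\widetilde\varphi)=0$ in a punctured disc, where $\widetilde A(x)$ is $A(1/x)$ conjugated by a rotation. By Step 1, $\widetilde A-{\rm Id}$ extends smoothly to the origin and vanishes there to infinite order.

A point has zero capacity, so $\widetilde\varphi$ is a weak solution, and hence a smooth one, in the full disc. Moreover, $\Delta\widetilde\varphi$ vanishes to infinite order at the origin, so the Taylor polynomials of $\widetilde\varphi$ are harmonic. We rotate $u$ so that $\widetilde\varphi(0)=0$.

This proves \eqref{exp}, unless $\widetilde\varphi$ vanishes to infinite order. A solution of a second order elliptic equation with smooth coefficients that vanishes to infinite order at a point vanishes nearby \cite{Ar}. It thus remains to exclude that
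\begin{equation}\label{flat}
\varphi=0\quad\text{outside a disc.}
\end{equation}

\noindent{\bf Step 3. Continuation into the core.}
Assume \eqref{flat}, and let $\Omega$ be the unbounded component of the open set $\{|z|<1\}$. On a disc $B\Subset\Omega$ there is a continuous phase $\varphi\in H^1(B)$. The matrix $A$ is integrable in $B$ and bounded below by a positive multiple of the identity.

A change of $\varphi$ by an element of $H_0^1(B)$ that keeps the energy finite also keeps the degree, as one sees by taking $h$ in \eqref{deg} supported close to $1$. So $\varphi$ minimizes $\int_BA\nabla\varphi\cdot\nabla\varphi$ for its boundary values. By Lemma \ref{uc}, if $\varphi$ is constant on a nonempty open subset of $B$, then it is constant in $B$. As $\Omega$ is connected, we obtain
\begin{equation}\label{mer}
u_1>0,\qquad u_2=0\qquad\text{and}\qquad J=0\qquad\text{in }\Omega.
\end{equation}

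\noindent{\bf Step 4. Conclusion.}
The continuous function $u_1$ vanishes on $\partial\Omega$. Hence $g:=u_1\mathbf 1_\Omega$ is continuous and belongs to $H^1_{\rm loc}(\R^2)$. By \eqref{mer}, the map $u':=(u_1-2g,u_2,u_3)$ has the same energy and degree as $u$, so it is also a minimizer.

Let $\eta\in C_c^\infty(\R^2)$ and $\mathbf e:=(1,0,0)$, and consider the variation $(u+t\eta\mathbf e)/|u+t\eta\mathbf e|$. Its Jacobian is a bounded multiple of $J$ plus compactly supported terms of size $O(1+|\nabla u|)$, all smooth in $t$. The energy is therefore differentiable in $t$, and the degree is constant. Since $J=0$ in $\Omega$, the integrand of the first variation equals there
$$2\nabla u_1\cdot\nabla\eta-\big(2|\nabla u|^2+\alpha zV'(z)\big)u_1\eta.$$
The corresponding integrand for $u'$ is the opposite one in $\Omega$, and the same one almost everywhere outside $\Omega$. Both first variations vanish. Subtracting them, we find
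$$-\Delta g=\left(|\nabla u|^2+\frac\alpha2zV'(z)\right)g\ge-Cg\qquad\text{weakly in }\R^2.$$
By the strong maximum principle, $g>0$ everywhere. Thus $\Omega=\R^2$, and \eqref{mer} gives $\deg u=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{bind}}\label{S4}

We place the two minimizers at a large distance $R$ and add their phases.

\begin{proof}[Proof of Theorem \ref{bind}]
We normalize $u$ and $v$ as in Proposition \ref{tail}. Let ${\rm Re}(bx^{-\ell})$ and ${\rm Re}(b'x^{-m})$ be the leading terms of their phases, so that $b,b'\ne0$.
\medskip

\noindent{\bf Step 1. The competitor.}
Let $\widetilde u$ be obtained from $u$ by keeping the phase and multiplying $u_3$ by a radial cutoff that equals $1$ in $B_{R/8}$, is supported in $B_{R/4}$, and has bounded gradient. For large $R$, the degree is unchanged, while $E$ and $P$ change by $O(R^{-\infty})$. Define $\widetilde v$ in the same way. Given angles $\beta$ and $\gamma$, put
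$$U(x):=\widetilde u(e^{i\beta}x),\qquad W(x):=\widetilde v\big(e^{i\gamma}(x-R)\big).$$
The functions $U_3$ and $W_3$ are supported in the disjoint discs $D:=B_{R/4}(0)$ and $D':=B_{R/4}(R)$, respectively. Outside their own discs, $U$ and $W$ take values in the equator, with smooth phases $\varphi_U$ and $\varphi_W$. We define $w\in X$ by
$$w_1+iw_2:=(U_1+iU_2)(W_1+iW_2),\qquad w_3:=U_3+W_3.$$

Outside $D'$, the map $w$ is $U$ rotated by the angle $\varphi_W$. Hence, in that region,
\begin{align*}
|\nabla w|^2&=|\nabla U|^2+2(U_1\nabla U_2-U_2\nabla U_1)\cdot\nabla\varphi_W+(1-U_3^2)|\nabla\varphi_W|^2,\\
J_w&=J_U+\nabla\varphi_W\wedge\nabla U_3.
\end{align*}
The symmetric formulas hold outside $D$. The last term of $J_w$ has zero integral over $D$, and likewise for $D'$, so $\deg w=d+d'$.

For $\xi\in\R^2$, define the current $j_U$ and the quadratic form $q_U$ by
\begin{align*}
j_U\cdot\xi&:=(U_1\nabla U_2-U_2\nabla U_1)\cdot\xi+\alpha J_U\;\xi\wedge\nabla U_3,\\
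q_U(\xi)&:=\alpha(\xi\wedge\nabla U_3)^2-U_3^2|\xi|^2,
\end{align*}
and similarly for $W$. We have $j_U=\nabla\varphi_U$ outside $D$ and $j_W=\nabla\varphi_W$ outside $D'$. Consequently,
\begin{equation}\label{int}
\begin{split}
E(w)-e_d-e_{d'}&=2\int_{\R^2}j_U\cdot j_W+\int_Dq_U(\nabla\varphi_W)\\
&\qquad+\int_{D'}q_W(\nabla\varphi_U)+O(R^{-\infty}).
\end{split}
\end{equation}
Here and below, the errors are uniform in $\beta$ and $\gamma$.
\medskip

\noindent{\bf Step 2. The mean of the bilinear term.}
Let $\overline j_U$ be the average of $j_U$ over $\beta$, and $\overline j_W$ that of $j_W$ over $\gamma$. Outside $D$, the field $\overline j_U$ is the gradient of the circular mean of the phase of $u$. Each term of \eqref{exp} has zero circular mean, so $\overline j_U(x)=O(|x|^{-\infty})$ there. In addition, $\int_D|\overline j_U|\le CR$, by the Cauchy--Schwarz inequality. The analogous bounds hold for $\overline j_W$. It follows that the average of $\int j_U\cdot j_W$ over $(\beta,\gamma)$ is
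\begin{equation}\label{lin}
\int_{\R^2}\overline j_U\cdot\overline j_W=O(R^{-\infty}).
\end{equation}

\noindent{\bf Step 3. The quadratic terms.}
Let $\xi:=\nabla\varphi_W(0)$, which does not depend on $\beta$. By \eqref{exp},
$$|\xi|=m|b'|R^{-m-1}+O(R^{-m-2})\qquad\text{and}\qquad|\nabla\varphi_W(x)-\xi|\le C|x|R^{-m-2}\ \text{ in }D.$$
The integral of $(1+|x|^2)(U_3^2+|\nabla U_3|^2)$ is bounded independently of $R$. Therefore,
\begin{equation}\label{quad}
\int_Dq_U(\nabla\varphi_W)=\int_Dq_U(\xi)+O(R^{-2m-3}).
\end{equation}
The average of $\int_Dq_U(\xi)$ over $\beta$ is $-\frac12P(\widetilde u)|\xi|^2$. We argue in the same way in $D'$. Together with \eqref{lin}, this shows that the average of \eqref{int} equals
$$-\left(\frac{m^2|b'|^2}2P(u)+o(1)\right)R^{-2m-2}-\left(\frac{\ell^2|b|^2}2P(v)+o(1)\right)R^{-2\ell-2}.$$
If $P(u)>0$ and $P(v)>0$, this is negative for large $R$. Some choice of $\beta$ and $\gamma$ then gives $E(w)<e_d+e_{d'}$.
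\medskip

\noindent{\bf Step 4. The case $u=v$.}
Now $m=\ell$ and $b'=b$. By \eqref{quad}, the quadratic terms in \eqref{int} are $O(R^{-2\ell-2})$. We show, as in \cite{MSS}, that the bilinear term prevails.

Rotating $u$ about the vertical axis by a smooth, compactly supported angle and taking the first variation shows that ${\rm div}\,j_u=0$ in $\R^2$. The difference $j_{\widetilde u}-j_u$ vanishes in $B_{R/8}$ and decays exponentially. Thus, integrating by parts inside and outside $D'$,
$$\int_{\R^2}j_U\cdot j_W=\int_{\partial D'}\big(\varphi_U\,\partial_\nu\varphi_W-\varphi_W\,\partial_\nu\varphi_U\big)+O(R^{-\infty}),$$
where $\nu$ is the outer normal to $D'$. Up to an error $O(R^{-2\ell-1})$, we can replace the phases by their leading terms. When $x^{-\ell}$ is expanded in powers of $x-R$, only the power $\ell$ contributes to the integral. We obtain
$$\int_{\R^2}j_U\cdot j_W=-2\pi\ell\binom{-\ell}{\ell}{\rm Re}\big(b^2e^{-i\ell(\beta+\gamma)}\big)R^{-2\ell}+O(R^{-2\ell-1}).$$
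We choose the angles so that the leading coefficient is negative, and then take $R$ large.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
Constants on the equator attain $e_0=0$, so we take $d\ne0$. The first two steps are valid for every $\alpha>0$.
\medskip

\noindent{\bf Step 1. Splitting of a minimizing sequence.}
We claim that there are finitely many maps $u^k\in X$, of nonzero degrees, such that
\begin{equation}\label{prof}
\sum_k\deg u^k=d\qquad\text{and}\qquad\sum_kE(u^k)\le e_d.
\end{equation}
Let $u_j$ be a minimizing sequence, with vertical components $z_j$. Since $V(z)\ge cz^2$, the sequence $z_j$ is bounded in $H^1(\R^2)$. We use the profile decomposition for such sequences, see \cite[Proposition 3.1]{HK}. Along a subsequence, there are points $x_j^k$ and functions $z^k\in H^1(\R^2)$, finitely or countably many, such that $|x_j^k-x_j^{k'}|\to\infty$ for $k\ne k'$, $z_j(\cdot+x_j^k)\rightharpoonup z^k$, and
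\begin{equation}\label{rem}
\lim_{K\to\infty}\limsup_{j\to\infty}\Big\|z_j-\sum_{k\le K}z^k(\cdot-x_j^k)\Big\|_{L^4(\R^2)}=0.
\end{equation}

By a diagonal argument, $u_j(\cdot+x_j^k)$ converges, weakly in $H^1_{\rm loc}$ and almost everywhere, to a map $u^k$ with vertical component $z^k$. The $2\times2$ minors of the gradients converge in distributions and are bounded in $L^2$. Hence $J_{u_j}(\cdot+x_j^k)\rightharpoonup J_{u^k}$ in $L^2(\R^2)$. Lower semicontinuity on large disjoint discs gives $\sum_kE(u^k)\le e_d$. By \eqref{low}, only finitely many $u^k$ have nonzero degree.

Finally, \eqref{deg} with $h(t)=t^2$, the $L^2$ bound on $J_{u_j}$, and \eqref{rem} give
$$d=\frac3{4\pi}\lim_{j\to\infty}\int z_j^2J_{u_j}=\frac3{4\pi}\sum_k\int(z^k)^2J_{u^k}=\sum_k\deg u^k.$$
Here we used that products of two different translated profiles tend to zero in $L^2$. Discarding the maps of degree zero proves \eqref{prof}.
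\medskip

\noindent{\bf Step 2. Optimal lists.}
Consider the finite lists $(d_1,\dots,d_r)$ of nonzero integers with sum $d$, and call $e_{d_1}+\dots+e_{d_r}$ the cost of a list. By \eqref{low}, only finitely many lists cost at most $e_d$. Among the lists of least cost, we fix one of greatest length.

Each $e_{d_i}$ in this list is attained. Indeed, apply Step 1 to $d_i$. If it produced two or more maps, replacing $d_i$ by their degrees would give a longer list of no greater cost. So it produces a single map, which is a minimizer.

We also have
\begin{equation}\label{nobind}
e_{d_i+d_k}\ge e_{d_i}+e_{d_k}\qquad\text{whenever }i\ne k.
\end{equation}
Otherwise we could lower the cost by merging the two entries, or by deleting them if their sum is zero.
\medskip

\noindent{\bf Step 3. Conclusion.}
Let $\alpha\le\alpha_0$, with $\alpha_0$ as in Proposition \ref{Ppos}. All minimizers then have positive polarizability. If $r\ge2$, Theorem \ref{bind} contradicts \eqref{nobind}. Thus $r=1$, and $e_d$ is attained. Since this holds for every $d\ne0$, Theorem \ref{bind} also gives the strict inequalities.
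\end{proof}

\section{Proof of Theorem \ref{allalpha}}\label{S6}

\begin{proof}[Proof of Theorem \ref{allalpha}]
Take the list constructed in Step 2 of Section \ref{S5}. By \eqref{nobind} and the case $u=v$ of Theorem \ref{bind}, its entries are distinct. Every nonzero integer is therefore a sum of distinct attained degrees, so there are infinitely many such degrees.

If $V(z)=z^2$, then \eqref{low} and \eqref{upper} yield
$$\sum_i|d_i|\le\frac{\pi^2/3+2\log2+2\sqrt2\,\alpha}{4+2\alpha}\,|d|\le\sqrt2\,|d|.$$
For $|d|\le2$ the right-hand side is less than $|d|+2$, so all the entries have the sign of $d$. Since they are distinct, there is only one.
\end{proof}

\appendix
\section{Regularity and unique continuation}

In the first two subsections, $u$ is a minimizer, and constants depend only on $\alpha$ and $V$. The arguments follow standard lines for polyconvex energies, compare \cite{FH}. We use the following remark. If $w\in X$ agrees with $u$ outside a disc $B$ and $\int_B(|\nabla u|^2+|\nabla w|^2)<8\pi$, then the two degrees differ by less than one, and so $E(u)\le E(w)$.

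\subsection{Continuity}

\begin{lemma}\label{cont}
The map $u$ is continuous.
\end{lemma}

\begin{proof}
Fix a point of $\R^2$ and $\delta\in(0,\pi/8)$. By the Courant--Lebesgue lemma, there are arbitrarily small discs $B_r$ centered at that point such that $u(\partial B_r)$ lies within geodesic distance $\delta$ of some $p\in\Sp$. Put $s:={\rm dist}_{\Sp}(u,p)$ and, for $k\in[\delta,\pi/4]$,
$$f_k:=\big(\min\{s,\pi/2\}-k\big)_+\in H_0^1(B_r).$$
Let $\Pi_k:\Sp\to\Sp$ be the map that, in polar coordinates about $p$, replaces the radius $t$ by $\min\{t,k,\pi-t\}$. It is $1$-Lipschitz. Replacing $u$ by $\Pi_k\circ u$ in $B_r$ does not increase $|J|$, lowers $|\nabla u|^2$ by at least $|\nabla f_k|^2$, and moves $u$ by at most $3f_k$. For small $r$, minimality therefore gives $\int|\nabla f_k|^2\le C\int f_k$.

Let $y(k):=\int f_k$, so that $-y'(k)=|B_r\cap\{s>k\}|$ for almost every $k$. The H\"older inequality and the Sobolev inequality $\|f_k\|_2\le C\|\nabla f_k\|_1$ give
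$$y\le C|y'|\,\|\nabla f_k\|_2\le C|y'|\sqrt y.$$
Thus $\sqrt y\le Cr^2$, and $(\sqrt y)'\le-c$ as long as $y>0$. It follows that $y(\delta+Cr^2)=0$, that is, $s\le\delta+Cr^2$ in $B_r$. Since $\delta$ and $r$ are arbitrarily small, $u$ has a continuous representative.
\end{proof}

\subsection{Smoothness near infinity}

\begin{lemma}\label{reg}
The map $u$ is smooth outside a disc. Moreover, $z$ and all the derivatives of $u$ tend to zero at infinity.
\end{lemma}

\begin{proof}
Given a disc $B_r$, let $F_r$ be the mean of $\nabla u$ over it, let $\Phi(r)$ be the mean of $|\nabla u-F_r|^2$, and set $a(r):=|F_r|^2+\Phi(r)$. Suppose that $a(r)\le1$ and that $r$ is small.

Choose $\rho\in(r/2,r)$ with $\int_{\partial B_\rho}|\nabla u-F_r|^2\le Cr\Phi(r)$, and let $h:B_\rho\to\R^3$ be the harmonic extension of $u|_{\partial B_\rho}$. Integrals in this proof are over $B_\rho$. On the unit disc, harmonic extension maps $H^1(\partial B_1)$ into $H^{3/2}(B_1)\subset W^{1,4}(B_1)$. By scaling,
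\begin{equation}\label{h4}
\int|\nabla h-F_r|^2\le Cr^2\Phi(r)\qquad\text{and}\qquad\int|\nabla h-F_r|^4\le Cr^2\Phi(r)^2.
\end{equation}
The oscillation of $u$ on $\partial B_\rho$ is at most $Cr$, and $1-|h|^2$ is the variance of $u$ with respect to harmonic measure. So $0\le1-|h|^2\le Cr^2$. Let $\mathcal M(F)$ denote the cross product of the two columns of $F$, and put $w:=h/|h|$. Then
$$\int|\nabla w|^2\le\int|\nabla h|^2+Cr^4\qquad\text{and}\qquad\int J_w^2\le\int|\mathcal M(\nabla h)|^2+Cr^4.$$

The fields $\mathcal M(\nabla h)$ and $\mathcal M(\nabla u)$ have the same mean on $B_\rho$, and $|\mathcal M(\nabla u)|=|J_u|$. By Jensen's inequality and \eqref{h4},
$$\int|\mathcal M(\nabla h)|^2-\int J_u^2\le\int|\mathcal M(\nabla h)-\mathcal M(F_r)|^2\le Cr^2a(r)\Phi(r).$$
The Poincar\'e and Young inequalities give
$$\alpha\int\big(V(w_3)-V(u_3)\big)\le C\int|h-u|+Cr^4\le\frac12\int|\nabla(u-h)|^2+Cr^4.$$
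Since $\int|\nabla u|^2-\int|\nabla h|^2=\int|\nabla(u-h)|^2$, comparison of $u$ with $w$ yields
$$\int|\nabla(u-h)|^2\le Cr^2\big(a(r)\Phi(r)+r^2\big).$$
Using the interior estimates for $h$, we conclude that, for $\theta\in(0,1/4)$,
$$\Phi(\theta r)\le C\theta^2\Phi(r)+C\theta^{-2}\big(a(r)\Phi(r)+r^2\big).$$

We fix $\theta$ small, then $a_0$ small, and then $\Lambda$ large, so that $\Psi(r):=\Phi(r)+\Lambda r^2$ satisfies $\Psi(\theta r)\le\theta\Psi(r)$ whenever $a(r)\le a_0$. Note also that $|F_{\theta r}-F_r|\le\theta^{-1}\sqrt{\Phi(r)}$. By induction, if $a(r_0)+\Lambda r_0^2$ is small enough, then $a(\theta^kr_0)\le a_0$ and $\Phi(\theta^kr_0)\le C\theta^k$ for every $k$.

For a fixed small $r_0$, this condition holds at all centers outside a large disc, because the energy is finite. By Campanato's criterion, $\nabla u$ is bounded in $C^{0,1/2}$ there, with $|\nabla u|^2\le a_0$. As $z\in L^2$, it follows that $z\to0$ at infinity.

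For small $a_0$, the density \eqref{dens} is uniformly convex in $(\nabla z,\nabla\varphi)$ on the relevant range. Difference quotients and the Schauder estimates for elliptic systems, see \cite{Gi}, then bound all the derivatives of $u$ near infinity. They tend to zero by interpolation, since $\nabla u\in L^2$.
\end{proof}

\subsection{Unique continuation with integrable coefficients}
The next lemma adapts the logarithmic estimate from the theory of mappings with integrable distortion, see \cite{IS,MV}.

\begin{lemma}\label{uc}
Let $B\subset\R^2$ be a disc, and let $A\in L^1(B)$ be a symmetric matrix field with $A\ge\lambda\,{\rm Id}$ for some $\lambda>0$. Suppose that $\varphi\in H^1(B)$ has finite energy $Q:=\int_BA\nabla\varphi\cdot\nabla\varphi$ and minimizes this energy in $\varphi+H_0^1(B)$. If $\varphi$ vanishes on a disc $B'\Subset B$, then $\varphi=0$ in $B$.
\end{lemma}

\begin{proof}
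For $k\ge\lambda$, let $A_k$ be obtained by truncating the eigenvalues of $A$ at $k$. Let $\varphi_k\in\varphi+H_0^1(B)$ solve ${\rm div}(A_k\nabla\varphi_k)=0$, and put
$$D_k:=A_k\nabla\varphi_k\cdot\nabla\varphi_k,\qquad Q_k:=\int_BD_k\le Q.$$
The numbers $Q_k$ are nondecreasing. A weak limit point of $\varphi_k$ in $H^1$ has $A_j$-energy at most $\lim Q_k$ for every $j$. By monotone convergence and the minimality of $\varphi$, we get $Q_k\to Q$. Hence
$$\int_BA_k\nabla(\varphi-\varphi_k)\cdot\nabla(\varphi-\varphi_k)\le Q-Q_k\to0.$$
In particular, $\varphi_k\to\varphi$ in $H^1(B)$ and $\int_{B'}D_k\to0$.

Let $\chi_k\in H^1(B)$ satisfy $\nabla\chi_k=(A_k\nabla\varphi_k)^\perp$ and have zero mean on $B'$. The map $f_k:=(\varphi_k,\chi_k)$ obeys
\begin{equation}\label{dist}
\det\nabla f_k=D_k,\qquad|\nabla f_k|^2\le KD_k,\qquad\text{where }K:=\lambda^{-1}+|A|\in L^1(B).
\end{equation}
By the Cauchy--Schwarz and Poincar\'e inequalities, $f_k\to0$ in $L^1(B')$.

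For $\e\in(0,1)$ and $y\in\R^2$, define
$$L(y):=1+\log\frac{1+|y|^2}{\e+|y|^2},\qquad G:=\log L,\qquad Y:=-\nabla G.$$
Since $L\ge1$ and $\Delta L\le4$, we have ${\rm div}\,Y\ge|Y|^2-4$. Let $\eta\in C_c^\infty(B,[0,1])$. Integration by parts, justified by smooth approximation of $f_k$ in $H^1$, gives
$$\int_B\eta^2\,({\rm div}\,Y)(f_k)\det\nabla f_k\le2\int_B\eta\,|\nabla\eta|\,|Y(f_k)|\,|\nabla f_k|.$$
Using \eqref{dist} and Young's inequality, we deduce that
$$\int_B\eta^2|Y(f_k)|^2D_k\le8Q+4\int_BK|\nabla\eta|^2.$$
Another use of \eqref{dist} shows that $\int_B\eta\,|\nabla(G\circ f_k)|$ is bounded independently of $k$ and $\e$.

Suppose that $\varphi\not\equiv0$. We can then choose a disc $B''$, with $B'\subset B''\Subset B$, and $\delta>0$ such that, for all large $k$, we have $|f_k|\ge\delta$ on a subset of $B''$ of measure at least $\delta$. On that subset, $G\circ f_k$ is bounded independently of $\e$. Taking $\eta=1$ on $B''$ and applying the Poincar\'e inequality, we obtain $\int_{B''}G\circ f_k\le C$, with $C$ independent of $k$ and $\e$. Letting $k\to\infty$ gives $|B'|\,G(0)\le C$. This is impossible, because $G(0)\to\infty$ as $\e\to0$.
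\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{DMSS} G. Di Fratta, C. B. Muratov, T. M. Simon and V. V. Slastikov, \emph{Uniqueness and radial symmetry of magnetic skyrmions}, arXiv:2611.02141.

\bibitem{Es} M. J. Esteban, \emph{A direct variational approach to Skyrme's model for meson fields}, Comm. Math. Phys. 105 (1986), 571--591.

\bibitem{FH} N. Fusco and J. E. Hutchinson, \emph{Partial regularity and everywhere continuity for a model problem from non-linear elasticity}, J. Austral. Math. Soc. Ser. A 57 (1994), 158--169.

\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{HK} T. Hmidi and S. Keraani, \emph{Blowup theory for the critical nonlinear Schr\"odinger equations revisited}, Int. Math. Res. Not. 2005, no. 46, 2815--2828.

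\bibitem{IS} T. Iwaniec and V. \v Sver\'ak, \emph{On mappings with integrable dilatation}, Proc. Amer. Math. Soc. 118 (1993), 181--188.

\bibitem{JS} J. J\"aykk\"a and M. Speight, \emph{Easy plane baby Skyrmions}, Phys. Rev. D 82 (2010), 125030.

\bibitem{KN} M. Kobayashi and M. Nitta, \emph{Fractional vortex molecules and vortex polygons in a baby Skyrme model}, Phys. Rev. D 87 (2013), 125013.

\bibitem{LZ} J. Li and X. Zhu, \emph{Existence of 2D Skyrmions}, Math. Z. 268 (2011), 305--315.

\bibitem{Li} X. Li, \emph{Existence and strong-field asymptotics of skyrmions in a fourth-order model of frustrated ferromagnets}, arXiv:2609.08255.

\bibitem{LT} E. H. Lieb and W. E. Thirring, \emph{Universal nature of van der Waals forces for Coulomb systems}, Phys. Rev. A 34 (1986), 40--46.

\bibitem{LY} F. Lin and Y. Yang, \emph{Existence of two-dimensional Skyrmions via the concentration-compactness method}, Comm. Pure Appl. Math. 57 (2004), 1332--1351.

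\bibitem{MV} J. J. Manfredi and E. Villamor, \emph{An extension of Reshetnyak's theorem}, Indiana Univ. Math. J. 47 (1998), 1131--1145.

\bibitem{MSS} N. S. Manton, B. J. Schroers and M. A. Singer, \emph{The interaction energy of well-separated Skyrme solitons}, Comm. Math. Phys. 245 (2004), 123--147.

\bibitem{MuSS} C. B. Muratov, T. M. Simon and V. V. Slastikov, \emph{Existence of higher degree minimizers in the magnetic skyrmion problem}, preprint, 2024.

\bibitem{PSZ} B. M. A. G. Piette, B. J. Schroers and W. J. Zakrzewski, \emph{Multisolitons in a two-dimensional Skyrme model}, Z. Phys. C 65 (1995), 165--174.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\end{thebibliography}

\end{document}
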